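\documentclass[letterpaper,11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Statistical Inference on Noisy Gradient Flows\\ in Arbitrary Landscapes}
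\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference that is valid along a whole training trajectory has so far relied on a fixed dimension and contracting dynamics, or on a specific model.
We show that no such structure is needed for gradient flows with Langevin noise, or for their proximal discretizations at any step size.
For a bounded loss in any dimension, the law of the empirical flow at inverse temperature $\beta$ equals that of the population flow, plus an i.i.d.\ average, plus a remainder of order $\beta^3/n$ up to a logarithm.
The expansion holds in the Hellinger geometry, uniformly over $t\in[0,\infty]$.
It requires neither convexity nor uniform convergence of the empirical risk, and the regularity of the loss enters only through an iterated logarithm.
We deduce a functional central limit theorem, a uniformly consistent covariance estimator, and asymptotically exact confidence bands that are valid under any stopping rule.
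The main tool is a holomorphic extension of the law of the flow as a function of the potential, with a radius that is independent of time and dimension.
Up to logarithms, the resulting thresholds $\beta\asymp n^{1/3}$ for consistency and $\beta\asymp n^{1/6}$ for root-$n$ linearization are sharp.
For the explicit Euler scheme, no comparable guarantee is possible at any fixed step size.
\end{abstract}

\section{Introduction}
\label{sec:intro}
\subsection{Background and motivation}
Many estimators are defined by a training algorithm that is stopped at a time chosen from the data. To quantify their sampling error one needs a distributional theory for the whole trajectory.
\citet{LG26} recently gave such a theory for gradient flows. They proved that the empirical flow fluctuates around the population flow as a Gaussian process on $[0,\infty)$, and they estimated its covariance.
Their proof needs a fixed dimension, locally Lipschitz gradients, and a population flow that converges exponentially fast to a nondegenerate minimizer.
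They ask what can be done in high dimensions, in the presence of algorithmic noise and discretization, and for other schemes such as proximal methods.

Other precise results on trajectories exploit a particular model.
Mean-field methods cover regression with structured random designs, mostly over a fixed horizon \citep{CCM21,BT24,HX24}; see \citet{Han25} for long times.
\citet{GNS26} and \citet{GB26} obtain time-uniform deviation bounds for two-layer networks.
Some restriction is unavoidable for noiseless flows, because a small change in the risk can redirect a trajectory that passes near a saddle point.

Noise is a natural remedy. Adding Brownian noise to a gradient flow gives Langevin dynamics, whose law is itself a gradient flow of the free energy \citep{JKO98}.
\citet{WW25} derive the limit distribution of this law when a finite-dimensional parameter of a smooth potential is estimated. Their convergence is against test functions with compact support in time and space.
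In learning theory, the effect of the data on Langevin dynamics is usually bounded in one of two ways.
Comparing drifts along the path gives bounds that involve the gradient of the loss and grow with the horizon, unless strong regularization is added \citep{Mou18}.
Mixing arguments are uniform in time, but for nonconvex losses their constants are exponential in the inverse temperature $\beta$, and often in the dimension \citep{RRT17,LLQ20,FR21}.
\citet{Har25} avoid both costs and bound the generalization gap at any given time by $(\beta/n)^{1/2}$.
Their argument controls the divergence from the initialization. It does not compare the empirical flow with the population flow, and so gives no limit law or confidence band for it.

Whether time-uniform inference is possible without assumptions on the landscape has therefore remained open.

\subsection{Our contributions}
We answer this question for noisy flows with bounded losses. The inverse temperature takes the place of the dimension, the curvature and the mixing time.

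\begin{itemize}
\item In Section~\ref{sec:clt} we prove a \textbf{time-uniform central limit theorem in arbitrary landscapes}, with an explicit remainder.
It rests on Theorem~\ref{thm:analytic}: the likelihood ratio between a perturbed and an unperturbed flow is a bounded holomorphic function of the perturbation, on a supremum-norm ball with radius of order $\beta^{-1/2}$, at all times. That theorem uses no spectral gap and no derivative of the loss.

\item In Section~\ref{sec:inference} we construct a \textbf{covariance estimator and simultaneous confidence bands}.
The bands are obtained by rerunning the algorithm on reweighted data. They are asymptotically exact when the linear term dominates the remainder. After an explicit enlargement, they are asymptotically valid uniformly over all losses, dimensions and temperatures.

\item In Section~\ref{sec:sharp} we identify \textbf{the limits of time-uniform inference}.
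No estimator improves on the rate $(\beta^3/n)^{1/2}$, and the order $\beta^3/n$ of the remainder is attained.
The choice of discretization also matters. For explicit noisy gradient descent, the population trajectory cannot be estimated consistently in the worst case, even when $d=\beta=1$.
\end{itemize}

The proofs build on several known ideas.
The $L^q$-contractivity of semigroups with complex time or complex coefficients is due to \citet{LP95}, \citet{CM05} and \citet{CD20}, and Lemma~\ref{lem:contract} uses the heat-flow method of the last paper.
Its new feature is a norm that moves with the unperturbed flow. The expansion in Lemma~\ref{lem:mass} then accounts for the change of the invariant measure.
Replacing observations one at a time to linearize a smooth functional is a standard device \citep[see][]{MP18,JT21}, and the Gaussian approximation of maxima is taken from \citet{CCK17}.

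\subsection{Notation}
We write $\mu f$ for the integral of $f$ against $\mu$, and $\norm{\mu}_1$ for the total variation norm.
The oscillation of a function is $\osc V=\sup V-\inf V$.
The $k$th Fr\'echet derivative is denoted by $\D^k$, and the Hilbert--Schmidt norm by $\norm{\cdot}_{\mathrm{HS}}$.
For a random element $X$ of a Hilbert space, $\norm{X}_{(r)}=(\E\norm{X}^r)^{1/r}$.
Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ are universal and may change from line to line. We assume $n\ge4$.

\section{Problem setup}
\label{sec:setup}
The data $Z_1,\dots,Z_n$ are i.i.d.\ with law $P$ and empirical measure $P_n$.
The loss $m_\theta(z)$ is jointly measurable, and $m(z)$ denotes the function $\theta\mapsto m_\theta(z)$ on the parameter space $\Theta$.
The population and empirical risks are $M(\theta)=Pm_\theta$ and $M_n(\theta)=P_nm_\theta$.
A probability measure $\nu$ on $\Theta$ serves as both initialization and regularizer, as in \citet{Har25}.
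A bounded measurable potential $V$ has the Gibbs measure $\pi_V=e^{-V}\nu/\nu(e^{-V})$.
We treat two kinds of algorithm. Each is described by a nonnegative self-adjoint operator $A_V$ on $L^2(\pi_V)$, with quadratic form $\cE_V$.

\paragraph{Continuous time.}
Let $\Theta\subset\R^d$ be open, and let $\nu$ have density $e^{-U}$ with $U$ continuous. The operator $A_V$ is defined by the Dirichlet form
\[
\cE_V(u)=\pi_V|\nabla u|^2,\qquad u\in H^1=\{u\in L^2(\nu):|\nabla u|\in L^2(\nu)\}.
\]
For regular $U$ and $V$, the associated process is
\begin{equation}\label{eq:sde}
\mathrm{d}\theta_t=-\nabla(V+U)(\theta_t)\dd t+\sqrt2\dd B_t,\qquad\theta_0\sim\nu,
\end{equation}
reflected at the boundary of $\Theta$.
When $V=\beta M_n$, rescaling time turns \eqref{eq:sde} into the gradient flow of $M_n+U/\beta$ with noise level $(2/\beta)^{1/2}$. A Gaussian $\nu$ corresponds to weight decay.

\paragraph{Discrete time.}
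Fix a pair $(\theta,Y)$ of random elements of Polish spaces with $\theta\sim\nu$, and let $\nu_y$ be the law of $\theta$ given $Y=y$.
A move from $\theta$ draws $Y$ given $\theta$, and then draws $\theta'$ from $\pi_{V,Y}\propto e^{-V}\nu_Y$.
Each iteration makes such a move with probability $1/2$ and otherwise stays put. Thus
\[
A_Vu(x)=\tfrac12\E_V\{u(\theta)-u(\theta')\mid\theta=x\},\qquad \cE_V(u)=\tfrac14\E_V|u(\theta)-u(\theta')|^2 .
\]
Here $\E_V$ refers to one move started from $\theta\sim\pi_V$, so that $\theta$ and $\theta'$ are i.i.d.\ given $Y$.

\medskip
In continuous time put $\sS_t(A)=e^{-tA}$ and $\T=[0,\infty]$. In discrete time put $\sS_t(A)=(I-A)^t$ and $\T=\{0,1,\dots,\infty\}$.
The law of the algorithm at time $t$ is
\[
\mu_t^V=\big\{\sS_t(A_V)\,(\mathrm{d}\nu/\mathrm{d}\pi_V)\big\}\,\pi_V,\qquad\mu_\infty^V=\pi_V .
\]
For $\beta\ge1$, the empirical and population flows are
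\[
\hat\mu_t=\mu_t^{\beta M_n},\qquad\mu_t^\circ=\mu_t^{\beta M}.
\]
As in \citet{LG26}, the target of inference is the population trajectory.
If $f(\theta)$ is a prediction at a test point, then $\hat\mu_tf$ is the ensemble prediction after training for time $t$, and $\mu_t^\circ f$ is what unlimited data would give.

\begin{assumption}\label{asm:bounded}
The loss takes values in $[0,1]$.
\end{assumption}

\begin{assumption}\label{asm:kappa}
There are $\gamma,L\in(0,\infty)$ such that $\cE_0(u)\ge\gamma\Var_\nu(u)$ for all $u$, and $\cE_0(m(z))\le L^2$ for all $z$.
\end{assumption}

A loss with values in $[0,B]$ is handled by passing to $(m/B,B\beta)$.
The gap $\gamma$ belongs to the algorithm run \emph{without data}. In discrete time one can always take $L=1$.
Assumption~\ref{asm:kappa} is used only to count time scales, and it enters the results only through
\[
\ell=\log n+\log\log(e+\kappa),\qquad\kappa=L^2/\gamma .
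\]
In particular, $\ell$ is of order $\log n$ as long as $\log\kappa$ is at most polynomial in $n$.

\begin{example}[Neural networks]
Take $\nu=\N(0,s^2I_d)$ in continuous time, so that $\gamma=s^{-2}$.
Consider a ReLU network of any depth and width with bounded inputs, and a Lipschitz loss with values in $[0,1]$.
The gradient of $m(z)$ grows at most polynomially, so both assumptions hold.
The risk may have saddle points, manifolds of minimizers and many local minima, and $\sup_\theta|M_n-M|$ may be of order one.
\end{example}

\begin{example}[Proximal, coordinate and derivative-free methods]
The choice $Y=\theta+\N(0,\eta I_d)$ gives the noisy proximal point method, or proximal sampler \citep{LST21}, with an arbitrary step size $\eta$. For $\nu=\N(0,I_d)$ it has $\gamma=\eta/(2+2\eta)$.
If $Y$ reveals all coordinates except a random one, we obtain noisy coordinate descent, with $\gamma=1/(2d)$ for product measures.
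If $Y$ is the unordered pair formed by $\theta$ and a $\nu$-reversible proposal, we obtain the accept--reject rule of \citet{Bar65}.
All of these allow discontinuous losses, such as the classification error.
\end{example}

\section{Time-uniform central limit theorem}
\label{sec:clt}
We first show that $V\mapsto\mu_t^V$ is smooth, with bounds that do not depend on $t$. We then use this smoothness one observation at a time.

\subsection{Analytic dependence on the potential}
The following theorem is deterministic and does not use Assumption~\ref{asm:kappa}.

\begin{theorem}[Time-uniform analyticity]\label{thm:analytic}
Let $b\ge1$, $q\ge2$ and $\osc V\le b$. For every $t\in\T$, the likelihood ratio $\Lambda_t(h)=\mathrm{d}\mu_t^{V+h}/\mathrm{d}\mu_t^V$ extends from real $h$ to a holomorphic map
\[
\Lambda_t:\Big\{h\in L^\infty(\nu;\mathbb{C}):\norm{h}_\infty<\frac{1}{1600\,(qb)^{1/2}}\Big\}\to L^q(\mu_t^V),
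\]
and $\norm{\Lambda_t(h)}_{L^q(\mu_t^V)}\le2$ on this ball.
\end{theorem}

Analytic perturbation theory in $L^2(\pi_V)$ \citep{Kat95} also avoids spectral gaps. However, it measures the initial density in a norm that can be as large as $e^{b/2}$. Theorem~\ref{thm:analytic} has no such factor.

To describe the proof, write $\pi=\pi_V$ and $\rho_t=\mathrm{d}\mu_t^V/\mathrm{d}\pi$. For a complex weight $w$ close to one, define an operator $A^w$ on $L^2(\pi)$ as follows.
In continuous time, $w$ is a function on $\Theta$, and $A^w$ is associated with the sectorial form $\pi(w\nabla u\cdot\nabla\bar v)$ on $H^1$.
In discrete time, $w=w(\theta,Y,\theta')$ is symmetric in $\theta$ and $\theta'$, and
\[
A^wu(x)=\tfrac12\E_V[w\{u(\theta)-u(\theta')\}\mid\theta=x].
\]
Given $h$, put $a=e^{-h}$. Let $w(h)=a$ in continuous time, and $w(h)=a(\theta)a(\theta')/\pi_{V,Y}(a)$ in discrete time. For real $h$ the definitions give
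\begin{equation}\label{eq:density}
A_{V+h}=a^{-1}A^{w(h)},\qquad\frac{\mathrm{d}\mu_t^{V+h}}{\mathrm{d}\pi}=a\,\sS_t\big(a^{-1}A^{w(h)}\big)\,a^{-1}\rho_0 .
\end{equation}
The perturbation therefore acts twice, through the weight $w$ and through the factor $a^{-1}$. The next two lemmas treat these effects in turn.

\begin{lemma}[Contraction in a moving norm]\label{lem:contract}
Let $q\ge2$ and $0<\varepsilon\le1/4$. Let $\rho_t=\sS_t(A_V)\rho_0$, where $\rho_0$ is any positive function bounded away from $0$ and $\infty$, and put
\[
\norm{u}_t^q=\pi\big(\rho_t\,|u\rho_t^{\varepsilon-1}|^q\big).
\]
If $\norm{w-1}_\infty\le(\varepsilon/q)^{1/2}/8$, then $\norm{\sS_\tau(A^w)u}_{s+\tau}\le\norm{u}_s$ for all $u\in L^q(\pi)$ and all finite $s,\tau\in\T$.
\end{lemma}

For $\varepsilon=0$ this norm would be the $L^q(\mu_t^V)$ norm of the likelihood ratio $u/\rho_t$.
The factor $\rho_t^\varepsilon$ supplies the strict convexity that absorbs the perturbation. It changes the norm only by a constant factor when $\varepsilon\asymp1/b$, which explains the radius $b^{-1/2}$.

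\begin{lemma}[Change of the invariant measure]\label{lem:mass}
Let $h$ be real, $A=A^{w(h)}$ and $g=e^{-h}-1$. Suppose that, for some $r<1$, the operators $\sS_\tau(\zeta A)$ are contractions on $L^2(\pi)$ whenever $|\zeta-1|\le r$, and that $\norm{g}_\infty<r/(1+r)$. For finite $t$ define
\[
E_{j,t}(\zeta)=\E\big\{\sS_{\tau_0}(\zeta A)\,g\,\sS_{\tau_1}(\zeta A)\cdots g\,\sS_{\tau_j}(\zeta A)\big\},\qquad
X_{j,t}=\frac1{j!}\,\partial_\zeta^j\big\{\zeta^jE_{j,t}(\zeta)\big\}\Big|_{\zeta=1},
\]
where $(\tau_0,\dots,\tau_j)$ is uniformly distributed over the points of $\T^{j+1}$ with sum $t$. Then
\[
\sS_t(a^{-1}A)\,a^{-1}=\sum_{j\ge0}(-1)^jX_{j,t}.
\]
\end{lemma}

The times in each product add up to $t$. Hence Lemma~\ref{lem:contract} and Cauchy's estimate bound every term independently of $t$.

\subsection{Linearization of the flow}
Let $\cH=L^2(\nu)$, with norm $\norm{\cdot}$, and represent the flow by its root density
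\[
F_t(V)=(\mathrm{d}\mu_t^V/\mathrm{d}\nu)^{1/2}\in\cH,\qquad \hat F_t=F_t(\beta M_n),\qquad F_t^\circ=F_t(\beta M).
\]
Then $\norm{\hat F_t-F_t^\circ}$ is the Hellinger distance between $\hat\mu_t$ and $\mu_t^\circ$. Throughout, $K=\beta^{3/2}$.

\begin{lemma}\label{lem:deriv}
The map $F_t:L^\infty(\nu)\to\cH$ is of class $C^3$. If $\osc V\le b$ with $b\ge1$, then
\[
\norm{\D^kF_t(V)[h_1,\dots,h_k]}\le Cb^{k/2}\norm{h_1}_\infty\cdots\norm{h_k}_\infty,\qquad k=1,2,3,\quad t\in\T .
\]
If $\xi$ is a uniformly bounded, jointly measurable random function with $\E\xi(\theta)=0$ for all $\theta$, then $\E\,\D F_t(V)[\xi]=0$ and $\E\,\D^2F_t(V)[h,\xi]=0$.
\end{lemma}

The sensitivity function of the flow is
\[
\Phi_t(z)=\D F_t(\beta M)[\beta\{m(z)-M\}]\in\cH .
\]
By Lemma~\ref{lem:deriv}, $P\Phi_t=0$ and $\norm{\Phi_t(z)}\le CK$.
We cannot simply expand $F_t$ around $\beta M$, since $\beta\norm{M_n-M}_\infty$ may be of order $\beta$, far outside the ball of Theorem~\ref{thm:analytic}.
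Each single observation, however, moves the potential by at most $\beta/n$, and Lemma~\ref{lem:deriv} holds at every intermediate potential.

\begin{lemma}\label{lem:linear}
Let $\beta^3\le n$ and $\norm{V}_\infty\le\beta$. Let $\xi_1,\dots,\xi_n$ be independent, pointwise centered random functions with $\norm{\xi_i}_\infty\le\beta/n$, and let $S=\sum_i\xi_i$. For $t\in\T$, $r\ge2$ and $\norm{h}_\infty\le\beta$,
\begin{align}
\norm{\D F_t(V+S)[h]-\D F_t(V)[h]}_{(r)}&\le CK^2(r/n)^{1/2},\label{eq:lin1}\\
\norm{F_t(V+S)-F_t(V)-\D F_t(V)[S]}_{(r)}&\le CK^2r/n.\label{eq:lin2}
\end{align}
\end{lemma}

It remains to pass from one time to all times. The mixing time may be exponential in $\beta$, but the flow is regular as a function of $\log t$.
Consider the convex class $\cV=\{V:\norm{V}_\infty\le3\beta,\ \cE_0(V)\le9\beta^2L^2\}$, which contains $\beta M$, $\beta M_n$ and every $\beta m(z)$.

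\begin{lemma}\label{lem:time}
Under Assumption~\ref{asm:kappa}, for each $x\in(0,1)$ the set $\T$ can be partitioned into at most
$C\beta^{1/2}x^{-2}\{\beta+\log(1/x)+\log(e+\kappa)\}$
intervals with the following property. If $s$ and $t$ lie in the same interval, $V,V+h\in\cV$ and $\norm{h}_\infty\le\beta$, then
\[
\norm{F_t(V)-F_s(V)}\le x,\qquad\norm{\D F_t(V)[h]-\D F_s(V)[h]}\le CKx^{1/2}.
\]
\end{lemma}

\subsection{Main results}

\begin{theorem}[Time-uniform linearization]\label{thm:linear}
Suppose that Assumptions \ref{asm:bounded} and \ref{asm:kappa} hold and that $\beta^3\ell\le n$. With probability at least $1-1/n$,
\[
\sup_{t\in\T}\norm{\hat F_t-F_t^\circ-P_n\Phi_t}\le C\,\frac{\beta^3\ell}{n},\qquad
\sup_{t\in\T}\norm{\hat F_t-F_t^\circ}\le C\Big(\frac{\beta^3\ell}{n}\Big)^{1/2}.
\]
On the same event, with $\varphi_{t,f}(z)=2\nu\{fF_t^\circ\Phi_t(z)\}$,
\begin{equation}\label{eq:obs}
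\sup_{t\in\T}\ \sup_{\norm{f}_\infty\le1}\big|\hat\mu_tf-\mu_t^\circ f-P_n\varphi_{t,f}\big|\le C\,\frac{\beta^3\ell}{n}.
\end{equation}
\end{theorem}

The constant $C$ is universal. Thus the empirical flow tracks the population flow at all times if $\beta^3\ell=o(n)$. It is asymptotically linear at the root-$n$ scale if $\beta^3\ell=o(n^{1/2})$.

\begin{theorem}[Time-uniform central limit theorem]\label{thm:clt}
Fix an algorithm, a loss, $P$ and $\beta$ satisfying Assumptions \ref{asm:bounded} and \ref{asm:kappa}.
Then $n^{1/2}(\hat F-F^\circ)$ converges weakly in $\ell^\infty(\T;\cH)$ to a centered Gaussian process $W$ with covariance
\[
G(s,t)=P(\Phi_s\otimes\Phi_t).
\]
Consequently, $n^{1/2}\,\mathrm{d}(\hat\mu-\mu^\circ)/\mathrm{d}\nu$ converges weakly to $2F^\circ W$ in $\ell^\infty(\T;L^1(\nu))$.
\end{theorem}

In the next section the dimension, the loss and the temperature may all change with $n$.

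\section{Covariance estimation and inference}
\label{sec:inference}
\subsection{Proposed methodology}
We estimate the sensitivity function and the covariance by plug-in:
\[
\hat\Phi_t(z)=\D F_t(\beta M_n)[\beta\{m(z)-M_n\}],\qquad\hat G_n(s,t)=P_n(\hat\Phi_s\otimes\hat\Phi_t).
\]
For confidence bands no derivative has to be computed. Draw independent random signs $e_1,\dots,e_n$ with average $\bar e$, and run the same algorithm on the reweighted risk
\[
M_n^*=\frac1n\sum_{i=1}^n(1+e_i-\bar e)\,m(Z_i)=M_n+\frac1n\sum_{i=1}^ne_i\{m(Z_i)-M_n\}.
\]
Write $\mu_t^*=\mu_t^{\beta M_n^*}$.
Let $\cF$ be a finite class of functions with $\norm{f}_\infty\le1$, such as predictions at many test points. Put
\[
T_n=n^{1/2}\sup_{t\in\T}\max_{f\in\cF}|\hat\mu_tf-\mu_t^\circ f|,\qquad
T_n^*=n^{1/2}\sup_{t\in\T}\max_{f\in\cF}|\mu_t^*f-\hat\mu_tf| .
\]
For a fixed $\alpha\in(0,1)$, let $\hat c_\alpha$ be the $(1-\alpha)$-quantile of $T_n^*$ given the data. The proposed band for $\mu_t^\circ f$ is
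\begin{equation}\label{eq:band}
\hat\mu_tf\pm n^{-1/2}\hat c_\alpha,\qquad t\in\T,\ f\in\cF .
\end{equation}
Because the band is simultaneous, it can be read off at any data-dependent time and for any data-dependent choice of $f\in\cF$. The stopping time need not converge.

\subsection{Theoretical guarantee}
Let $\ell_\cF=\ell+\log|\cF|$ and $\sigma^2=\sup_{t\in\T}\max_{f\in\cF}P\varphi_{t,f}^2$.

\begin{theorem}\label{thm:band}
Suppose that Assumptions \ref{asm:bounded} and \ref{asm:kappa} hold. The parameter space, the algorithm, the loss, $P$, $\beta$ and $\cF$ may all depend on $n$.
\begin{enumerate}
\item[(i)] If $\beta^3\ell\le n$, then with probability at least $1-1/n$,
\[
\sup_{s,t\in\T}\norm{\hat G_n(s,t)-G(s,t)}_{\mathrm{HS}}\le C\beta^3(\beta^3\ell/n)^{1/2}.
\]
\item[(ii)] If $\beta^3\ell_\cF^5=o(\sigma n^{1/2})$, then $\Pr(T_n\le\hat c_\alpha)\to1-\alpha$. That is, the band \eqref{eq:band} has asymptotically exact simultaneous coverage.
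\item[(iii)] With no condition on $\beta$ or $\sigma$, the band of half-width $n^{-1/2}\hat c_\alpha+\beta^3\ell_\cF^7/n$ has simultaneous coverage at least $1-\alpha-o(1)$.
\end{enumerate}
\end{theorem}

We always have $\sigma\le C\beta^{3/2}$. Up to logarithms, part (ii) allows $\beta=o(n^{1/6})$ when $\sigma\asymp1$, and $\beta=o(n^{1/3})$ when $\sigma$ has its largest possible order.
Part (iii) holds along every sequence of problems, so its $o(1)$ term is uniform over all of them.

\section{Sharpness}
\label{sec:sharp}
The Gibbs measure $\pi_{\beta M}$ can be estimated at the rate $\beta n^{-1/2}$. One may therefore suspect that the further factor $\beta^{1/2}$ is an artifact of the proof. It is not.

\begin{proposition}\label{prop:lower}
There are constants $c,\beta_0>0$ with the following property. For every $\beta\ge\beta_0$ and every $n$, there exist a smooth loss on $\R$ with values in $[0,1]$ and a function $f$ with $\norm{f}_\infty\le1$ such that the flow \eqref{eq:sde} with $\nu=\N(0,1)$ has $\kappa\le C(\beta n)^4$, and the following hold.
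\begin{enumerate}
\item[(i)] Every estimator $\tilde T$ satisfies
$\sup_P\E|\tilde T-\mu_1^\circ f|\ge c\min\{1,(\beta^3/n)^{1/2}\}$.
\item[(ii)] If $\beta^3\le cn$, there is a law $P$ such that, for every function $\varphi$,
\[
\Pr\big(|\hat\mu_1f-\mu_1^\circ f-P_n\varphi|\ge c\beta^3/n\big)\ge c .
\]
\end{enumerate}
\end{proposition}

Hence the rate in Theorem~\ref{thm:linear} is minimax optimal, and the remainder in \eqref{eq:obs} has the right order, both up to the logarithmic factors.
In the example, the data determine the roughness of a slope, and the roughness determines the speed of descent. A relative error of $\beta n^{-1/2}$ in the speed accumulates over a distance of order $\beta^{1/2}$.

The discrete algorithms of Section~\ref{sec:setup} are reversible. The explicit Euler scheme in general is not \citep{KPR14}, and this has a statistical consequence.

\begin{proposition}\label{prop:euler}
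For every step size $\eta>0$ there is a smooth Lipschitz loss on $\R$, with values in $[0,1]$, such that the following holds. Let $\beta=1$ and $\nu=\N(0,n^8)$, and consider
\[
\theta_{k+1}=\theta_k-\eta\,(M+U)'(\theta_k)+(2\eta)^{1/2}\xi_k,\qquad\theta_0\sim\nu,
\]
with independent standard normal $\xi_k$. Then
\[
\liminf_{n\to\infty}\ \inf_{\tilde T}\ \sup_P\ \E\big|\tilde T-\Pr(\theta_{n^6}>0)\big|\ge\tfrac12 .
\]
\end{proposition}

For the same loss and the same $\nu$ we have $\ell\asymp\log n$. Theorem~\ref{thm:linear} then gives the time-uniform rate $(\log n/n)^{1/2}$, both for the diffusion and for the proximal method with step size $\eta$.

\section{Discussion}
\label{sec:discuss}
In \citet{LG26}, errors do not accumulate because the dynamics contract. Here they do not accumulate because a reversible flow can dissipate only a bounded amount of free energy. This second mechanism does not depend on the shape or the dimension of the landscape.

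The results have three limitations.
First, they need noise. They do not contain the theorem of \citet{LG26}, and Proposition~\ref{prop:lower} shows that assumptions on the landscape must return once $\beta$ reaches $n^{1/3}$.
Second, the loss is bounded, so unbounded losses have to be clipped or the parameters and data restricted.
Third, the bands concern the law of the population flow, and not a minimizer of $M$. In practice $\hat\mu_tf$ and $\mu_t^*f$ are averages over independent runs, and we have not studied the cost of that step.

It would be interesting to find the smallest departure from reversibility under which time-uniform inference fails, and to locate mini-batch methods relative to that boundary.

\clearpage
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{lemma}{0}\renewcommand{\thelemma}{S\arabic{lemma}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
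\begin{center}
{\LARGE Supplement}
\end{center}

This supplement collects auxiliary facts and then proves the theorems, the propositions and the lemmas.
Theorem~\ref{thm:analytic} uses only Lemmas \ref{lem:contract} and \ref{lem:mass}. It is in turn used to prove Lemma~\ref{lem:deriv}.

\section{Auxiliary Lemmas}
For $x,y\in\mathbb{C}$ and $q\ge2$,
\begin{equation}\label{eq:bonami}
\tfrac12(|x+y|^q+|x-y|^q)\le\{|x|^2+(q-1)|y|^2\}^{q/2}.
\end{equation}
For real numbers this is the two-point inequality of \citet{Bon70}. The complex case follows by applying it to the real numbers $(|x+y|\pm|x-y|)/2$. Their squares add up to $|x|^2+|y|^2$, and the second has modulus at most $|y|$.

\begin{lemma}\label{lem:mart}
If $d_1,\dots,d_n$ are martingale differences in a separable Hilbert space and $r\ge2$, then $\norm{\sum_id_i}_{(r)}^2\le(r-1)\sum_i\norm{d_i}_{(r)}^2$.
\end{lemma}
\begin{proof}
We recall the standard argument \citep[cf.][]{Rio09}. Suppose $\E(d\mid X)=0$ and let $\psi(s)=\E\norm{X+sd}^r$. Then $\psi'(0)=0$, and H\"older's inequality gives $\psi''\le r(r-1)\psi^{1-2/r}\norm{d}_{(r)}^2$. Hence $(\psi^{2/r})''\le2(r-1)\norm{d}_{(r)}^2$. Integrate twice and use induction on $n$.
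\end{proof}

The next lemma collects Proposition~2.1, Remark~4.1 and Lemma~A.1 (Nazarov's inequality) of \citet{CCK17}.

\begin{lemma}\label{lem:cck}
Let $p\ge3$ and $B\ge1$. Let $X_1,\dots,X_n$ be independent centered vectors in $\R^p$ with $|X_{ij}|\le B$ and $1/2\le n^{-1}\sum_i\E X_{ij}^2\le2$.
Let $W$ be centered Gaussian with the covariance of $n^{-1/2}\sum_iX_i$. Let $W'$ be centered Gaussian, with covariance entries within $\Delta$ of those of $W$. For every rectangle $R$,
\begin{align*}
\Big|\Pr\Big(n^{-1/2}\sum_iX_i\in R\Big)-\Pr(W\in R)\Big|&\le C\{B^2\log^7(pn)/n\}^{1/6},\\
|\Pr(W'\in R)-\Pr(W\in R)|&\le C\Delta^{1/3}\log^{2/3}p .
\end{align*}
Moreover, any centered Gaussian vector $W$ in $\R^p$ whose variances are at least $s^2$ satisfies
$\Pr(x<\max_j|W_j|\le x+\delta)\le C\delta(\log p)^{1/2}/s$ for all $x\in\R$ and $\delta>0$.
\end{lemma}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
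For $t=\infty$ we have $\Lambda_\infty(h)=e^{-h}/\pi(e^{-h})$, and the claim is clear. Let $t$ be finite.

Put $\varepsilon=1/(4b)$ and $\delta=(\varepsilon/q)^{1/2}/8=1/\{16(qb)^{1/2}\}$. The ball in the theorem is then $\norm{h}_\infty<\delta/100$.
The function $\rho_0=e^V\nu(e^{-V})$ takes values in $[e^{-b},e^b]$. So does $\rho_t$, because $\sS_t(A_V)$ is a Markov operator. Therefore
\begin{equation}\label{eq:equiv}
\norm{\rho_0}_0\le e^{1/4},\qquad\norm{u/\rho_t}_{L^q(\mu_t^V)}\le e^{1/4}\norm{u}_t .
\end{equation}
For complex $h$ in the ball, $g=e^{-h}-1$ satisfies $\norm{g}_\infty\le\delta/90$, and hence $\norm{w(h)-1}_\infty\le\delta/25$.
With $r=\delta/2$, it follows that $\norm{\zeta w(h)-1}_\infty<\delta$ whenever $|\zeta-1|\le r$. Note that $\zeta A^w=A^{\zeta w}$.

Define $E_{j,t}$ and $X_{j,t}$ by the formulas of Lemma~\ref{lem:mass}, now for complex $h$.
Multiplication by $g$ has norm at most $\norm{g}_\infty$ in each of the norms $\norm{\cdot}_s$.
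Applying Lemma~\ref{lem:contract} to the $j+1$ factors in turn gives $\norm{E_{j,t}(\zeta)\rho_0}_t\le\norm{g}_\infty^j\norm{\rho_0}_0$. By Cauchy's estimate on the circle $|\zeta-1|=r$,
\[
\norm{X_{j,t}\rho_0}_t\le\Big(\frac{1+r}{r}\norm{g}_\infty\Big)^j\norm{\rho_0}_0\le40^{-j}e^{1/4}.
\]
By \eqref{eq:equiv}, the series
\[
\Lambda_t(h)=\rho_t^{-1}e^{-h}\sum_{j\ge0}(-1)^jX_{j,t}\rho_0
\]
converges in $L^q(\mu_t^V)$, uniformly on the ball. Its norm is at most $e^{1/2}(1+\delta/90)(40/39)<2$.

For real $h$ the series equals the likelihood ratio, by \eqref{eq:density} and Lemma~\ref{lem:mass}. The contractivity required in that lemma is the case $q=2$, $\rho_0\equiv1$ of Lemma~\ref{lem:contract}.

It remains to check holomorphy. The map $(h,\zeta)\mapsto\sS_\tau(A^{\zeta w(h)})$ is holomorphic into the bounded operators on $L^2(\pi)$.
In discrete time this is evident. In continuous time the forms are uniformly sectorial, have the common domain $H^1$, and depend holomorphically on $(h,\zeta)$. Their resolvents are therefore holomorphic \citep[Theorem~VII.4.2]{Kat95}, and so are the semigroups, by the contour integral representation.
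Thus $\Lambda_t$ is holomorphic into $L^2$ and bounded in $L^q$. Since $L^2$ is dense in the dual of $L^q$, the map is weakly holomorphic, and hence holomorphic, into $L^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Apply Lemma~\ref{lem:time} with $x=n^{-4}$ and choose one point from each interval. This gives a deterministic grid $\T_n$ with $\log|\T_n|\le C\ell$.
Moving $t$ to its grid point changes $\hat F_t$ and $F_t^\circ$ by at most $n^{-4}$, and changes $\Phi_t(z)$ by at most $CKn^{-2}$. It therefore suffices to consider $t\in\T_n$.

Use \eqref{eq:lin2} with $V=\beta M$ and $\xi_i=\beta\{m(Z_i)-M\}/n$, and apply Lemma~\ref{lem:mart} to $P_n\Phi_t$. This gives
\[
\norm{\hat F_t-F_t^\circ-P_n\Phi_t}_{(r)}\le CK^2r/n,\qquad\norm{P_n\Phi_t}_{(r)}\le CK(r/n)^{1/2}.
\]
Markov's inequality gives $\Pr(\norm{X}>e\norm{X}_{(r)})\le e^{-r}$. Take $r=\log(2n|\T_n|)\le C\ell$ and a union bound. Since $K^2\ell\le n$, the first two claims follow. Finally,
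\[
\hat\mu_tf-\mu_t^\circ f=2\nu\{fF_t^\circ(\hat F_t-F_t^\circ)\}+\nu\{f(\hat F_t-F_t^\circ)^2\}
\]
and $\norm{fF_t^\circ}\le1$, which yields \eqref{eq:obs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Theorem~\ref{thm:linear} it suffices to treat $W_n(t)=n^{1/2}P_n\Phi_t$. Its finite-dimensional distributions converge by the central limit theorem in a separable Hilbert space.

Let $\varrho(s,t)=\sup_z\norm{\Phi_s(z)-\Phi_t(z)}$. By Lemma~\ref{lem:time}, the covering numbers of $(\T,\varrho)$ grow at most polynomially.
By Lemma~\ref{lem:mart}, $\norm{W_n(s)-W_n(t)}_{(r)}\le r^{1/2}\varrho(s,t)$ for all $r\ge2$, so the increments are sub-Gaussian. The same holds for $W$.
Dudley's chaining bound uses only the triangle inequality, and so applies to $\cH$-valued processes. It shows that $W_n$ is asymptotically uniformly $\varrho$-equicontinuous and that $W$ has a uniformly continuous version. Weak convergence follows by approximating both processes on a finite net.

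The last claim follows from $\hat F^2-(F^\circ)^2=2F^\circ(\hat F-F^\circ)+(\hat F-F^\circ)^2$ and the continuous mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
We have $\beta M_n^*\in\cV$. By Lemma~\ref{lem:time}, all suprema over $\T$ may therefore be restricted to the grid $\T_n$, at a cost that is absorbed in the bounds below. Moment bounds are turned into uniform bounds as in the proof of Theorem~\ref{thm:linear}.

(i) Let $h_i=\beta\{m(Z_i)-M\}$ and $\tilde\Phi_{t,i}=\D F_t(\beta M_n)[h_i]$.
Removing the term $h_i/n$ from $\beta M_n=\beta M+\sum_jh_j/n$ changes $\tilde\Phi_{t,i}$ by at most $CK^2/n$.
Conditionally on $Z_i$, we may then apply \eqref{eq:lin1} to the remaining terms. This gives $\norm{\tilde\Phi_{t,i}-\Phi_t(Z_i)}_{(r)}\le CK^2(r/n)^{1/2}$.
Also $\hat\Phi_t(Z_i)=\tilde\Phi_{t,i}-n^{-1}\sum_j\tilde\Phi_{t,j}$ and $\norm{P_n\Phi_t}_{(r)}\le CK(r/n)^{1/2}$. Hence, with probability at least $1-1/(2n)$,
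\begin{equation}\label{eq:phihat}
\max_{t\in\T_n}\max_{i\le n}\norm{\hat\Phi_t(Z_i)-\Phi_t(Z_i)}\le CK^2(\ell/n)^{1/2}.
\end{equation}
Both sensitivity functions are bounded by $CK$. On the event \eqref{eq:phihat}, $\hat G_n(s,t)$ is therefore within $CK^3(\ell/n)^{1/2}$ of $P_n(\Phi_s\otimes\Phi_t)$.
Lemma~\ref{lem:mart}, applied to Hilbert--Schmidt operators, bounds $(P_n-P)(\Phi_s\otimes\Phi_t)$ by $CK^2(\ell/n)^{1/2}$ on $\T_n^2$, with probability at least $1-1/(2n)$. This proves (i).

(ii) In the rest of the proof we write $\ell$ for $\ell_\cF$. Since $K\ge1$ and $\sigma\le CK$, the hypothesis implies $K\ell^5=o(\sigma n^{1/2})$ and $K^2\ell=o(n)$.
All bounds below hold with probability tending to one, jointly over the data and the signs. By Markov's inequality, their conditional probability given the data then tends to one in probability.

\emph{Step 1: linearization.}
Conditionally on the data, apply \eqref{eq:lin2} with $V=\beta M_n$ and $\xi_i=\beta e_i\{m(Z_i)-M_n\}/n$. Then replace $\hat\Phi_t$ by $\Phi_t$, using \eqref{eq:phihat} and Lemma~\ref{lem:mart}. Uniformly on $\T_n$,
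\[
F_t(\beta M_n^*)-\hat F_t=\frac1n\sum_ie_i\Phi_t(Z_i)+O(K^2\ell/n)=O\{K(\ell/n)^{1/2}\}.
\]
Multiply by $f\{F_t(\beta M_n^*)+\hat F_t\}=2fF_t^\circ+O\{K(\ell/n)^{1/2}\}$ and integrate against $\nu$.
Index the pairs $(t,f)$ by $j\in J=\T_n\times\cF$, so that $\log|J|\le C\ell$. Together with \eqref{eq:obs}, we obtain
\begin{equation}\label{eq:maxima}
T_n=\max_{j\in J}\Big|n^{-1/2}\sum_i\varphi_j(Z_i)\Big|+O(\delta_n),\qquad
T_n^*=\max_{j\in J}\Big|n^{-1/2}\sum_ie_i\varphi_j(Z_i)\Big|+O(\delta_n),
\end{equation}
where $\delta_n=K^2\ell n^{-1/2}$.

\emph{Step 2: coordinates with small variance.}
Let $\sigma_j^2=P\varphi_j^2$ and $J_0=\{j:\sigma_j\ge\sigma/\ell\}$. For large $n$ we have $\max_j\sigma_j\ge\sigma-CKn^{-2}\ge\sigma/2$.
Since $|\varphi_j|\le CK$, Bernstein's inequality gives, for all $j,k\in J$,
\begin{equation}\label{eq:bern}
|P_n\varphi_j|\le C\{\sigma_j(\ell/n)^{1/2}+K\ell/n\},\qquad
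|(P_n-P)\varphi_j\varphi_k|\le CK\{\sigma_j(\ell/n)^{1/2}+K\ell/n\}.
\end{equation}
In particular, $P_n\varphi_j^2\le2\sigma_j^2+CK^2\ell/n$.
By \eqref{eq:bern} and Hoeffding's inequality for the signs, both maxima in \eqref{eq:maxima}, when taken over $J\setminus J_0$, are $O(\sigma\ell^{-1/2}+K\ell n^{-1/2})=o(\sigma)$.

\emph{Step 3: Gaussian approximation.}
Let $H_n$ be the distribution function of $\max_{j\in J_0}|W_j|$, where $W$ is centered Gaussian with covariances $P\varphi_j\varphi_k$.
For $j\in J_0$, the standardized functions $\varphi_j/\sigma_j$ are bounded by $B=CK\ell/\sigma$, and $B^2\ell^7/n\to0$.
By \eqref{eq:bern}, their empirical second moments are within $\Delta=CB(\ell/n)^{1/2}$ of the population ones, and $\Delta\ell^2\to0$.

Apply Lemma~\ref{lem:cck} to $\varphi_j(Z_i)/\sigma_j$, and conditionally on the data to $e_i\varphi_j(Z_i)/\sigma_j$. It shows that the distribution functions of the two maxima over $J_0$ are uniformly within $o(1)$ of $H_n$.
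The last part of that lemma gives
\[
\sup_x\{H_n(x+C\delta_n)-H_n(x)\}\le C\delta_n\ell^{3/2}/\sigma\to0 .
\]
Moreover, $H_n(x_n)\to0$ whenever $x_n=o(\sigma)$, because some coordinate has standard deviation at least $\sigma/2$.
The errors of Steps 1 and 2 are therefore negligible, and
\[
\sup_x|\Pr(T_n\le x)-H_n(x)|\to0,\qquad\sup_x|\Pr(T_n^*\le x\mid Z_1,\dots,Z_n)-H_n(x)|\to0,
\]
the latter in probability. As $H_n$ is continuous, $\Pr(T_n\le\hat c_\alpha)\to1-\alpha$.

(iii) By passing to subsequences, we may assume that one of the following three cases holds for all $n$.
If $\beta^3\ell>n$, the half-width exceeds $2$ and coverage is certain.
If $\sigma n^{1/2}\ge\beta^3\ell^6$, part (ii) applies.
In the remaining case, \eqref{eq:obs} and the first bound in \eqref{eq:bern} give $n^{-1/2}T_n\le C\beta^3\ell^{13/2}/n$ with probability tending to one. This is smaller than $\beta^3\ell^7/n$ for large $n$.
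\end{proof}

\section{Proofs of Propositions}
In both proofs $Z$ takes the values $\pm1$, and $P^u$ denotes the law with mean $u$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix a smooth function $\chi:\R\to[-1,1]$ with bounded derivatives such that $\chi(x)=x$ for $|x|\le1/2$. With $\omega=(\beta n)^{-2}$, define
\[
m_\theta(z)=\tfrac12+\tfrac14\{z\cos(\theta/\omega)-\chi(\beta^{-1/2}\theta)\}.
\]
Then $\gamma=1$ and $L\le C/\omega$. Under $P^u$, up to an additive constant,
\[
\beta M+U=y\cos(\theta/\omega)+Q(\theta),\qquad y=\beta u/4,\qquad Q(\theta)=\theta^2/2-(\beta/4)\chi(\beta^{-1/2}\theta).
\]
The empirical flow has the same form, with $u$ replaced by the sample mean $\bar Z$.

Let $\langle\cdot\rangle$ denote the average over a period, and put $D(y)=\langle e^{y\cos}\rangle^{-1}\langle e^{-y\cos}\rangle^{-1}$. This is the effective diffusivity of \citet{LJ62}. It satisfies $0<D\le1$ and $D'(1)<0$.
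Fix a nonzero smooth function $f_0:\R\to[0,1]$ with support in $(0,1)$, and set
\[
f(\theta)=f_0(\theta-\theta_*),\qquad\theta_*=\beta^{1/2}(1-e^{-D(1)})/4 .
\]
Let $\mathrm{d}X_s=-Q'(X_s)\dd s+\sqrt2\dd B_s$ with $X_0\sim\nu$, and define $\Psi(y)=\E f(X_{D(y)})$.

\emph{Step 1: homogenization.} We claim that, for $0\le y\le2$,
\begin{equation}\label{eq:homog}
|\mu_1^\circ f-\Psi(y)|\le C\beta\omega=C/(\beta n^2).
\end{equation}
We use the classical corrector method. Write $D=D(y)$, $R(x)=y\cos x$, $p=e^R/\langle e^R\rangle$ and $\mathcal{L}_0=e^R\partial_xe^{-R}\partial_x$. Choose periodic functions $k_1,k_2,k_3$ with mean zero such that
\[
k_1'=p-1,\qquad\mathcal{L}_0k_2=D-p-e^R(e^{-R}k_1)',\qquad\mathcal{L}_0k_3=D-p .
\]
The last two equations are solvable because their right-hand sides integrate to zero against $e^{-R}$. The solutions and their derivatives are bounded uniformly in $y\in[0,2]$.

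Let $v(s,\theta)=\E\{f(X_{Ds})\mid X_0=\theta\}$, so that $\partial_sv=D(v''-Q'v')$.
The derivatives of $Q$ of order two and higher are bounded uniformly in $\beta$. Hence so are the first four spatial derivatives of $v$ for $s\le1$. Put
\[
\tilde v=v+\omega k_1v'+\omega^2(k_2v''-k_3Q'v'),
\]
with each $k_i$ evaluated at $\theta/\omega$. If $\mathcal{L}$ is the generator of \eqref{eq:sde}, then
\begin{align*}
\mathcal{L}\tilde v&=\{p+e^R(e^{-R}k_1)'+\mathcal{L}_0k_2\}v''-\{p+\mathcal{L}_0k_3\}Q'v'+O\{\omega(1+Q'^2)\}\\
&=\partial_s\tilde v+O\{\omega(1+Q'^2)\}.
\end{align*}
Since $\mu_s^\circ\le e^{2\beta}\nu$, we have $\mu_s^\circ(Q'^2)\le C\beta$. It\^o's formula for $\tilde v(1-s,\theta_s)$ now gives \eqref{eq:homog}.

\emph{Step 2: the shape of $\Psi$.}
While $|X_s|\le\beta^{1/2}/2$, the process $X$ coincides with an Ornstein--Uhlenbeck process whose law at time $s$ is $\N(\beta^{1/2}(1-e^{-s})/4,1)$.
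That process leaves the interval by time $1$ with probability at most $Ce^{-c\beta}$.

The first two time derivatives of $\E f(X_s)$ are obtained by applying the generator to $f$ once or twice. The resulting functions are bounded by $C\beta$. They are the same for both processes, because $f$ is supported inside the interval. Hence, in $C^2[0,2]$,
\[
\Psi(y)=\Gamma\big(\beta^{1/2}\{e^{-D(1)}-e^{-D(y)}\}/4\big)+O(e^{-c\beta}),\qquad\Gamma(x)=\E f_0(x+\xi),\quad\xi\sim\N(0,1).
\]
Here $\Gamma'(0)=\E\{\xi f_0(\xi)\}>0$ and $\Gamma''(0)=\E\{(\xi^2-1)f_0(\xi)\}<0$. Thus there is $c_1>0$ such that, for $\beta\ge\beta_0$,
\begin{equation}\label{eq:shape}
|\Psi'(y)|\ge c_1\beta^{1/2}\quad\text{and}\quad\Psi''(y)\le-c_1\beta\qquad\text{whenever }|y-1|\le c_1\beta^{-1/2}.
\end{equation}

\emph{Step 3: proof of (i).}
Take $u_0=4/\beta$ and $u_1=u_0+c_2\min(n^{-1/2},\beta^{-3/2})$, with $c_2$ small.
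The Kullback--Leibler divergence between the two $n$-fold product laws is at most $Cc_2^2$.
By \eqref{eq:homog} and \eqref{eq:shape}, the two targets differ by at least $c\min(\beta^{3/2}n^{-1/2},1)$ if $\beta_0$ is large. Le Cam's two-point bound proves (i).

\emph{Step 4: proof of (ii).}
Take $P=P^{u_0}$. Since $Z$ is binary, $\mu_1^\circ f+P_n\varphi$ is an affine function $\lambda(\bar Z)$.
When $\beta^3\le cn$, \eqref{eq:shape} shows that $u\mapsto\Psi(\beta u/4)-\lambda(u)$ has second derivative at most $-c_1\beta^3/16$ on the window $|u-u_0|\le n^{-1/2}$.
The part of the window on which this function has modulus at most $\vartheta\beta^3/n$ is therefore covered by two intervals of length $C(\vartheta/n)^{1/2}$.

By the Berry--Esseen theorem, $\bar Z$ falls in the window and outside these intervals with probability at least $1/2-C\vartheta^{1/2}-Cn^{-1/2}$. Choose $\vartheta$ small, recall that $n\ge\beta_0^3/c$, and apply \eqref{eq:homog} to the empirical flow.
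\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
In this proof constants may depend on $\eta$. Let $m_\theta(z)=1/2+a(\cos\theta+z\sin2\theta)$, where $a\in(0,1/4]$ is fixed below. Under $P^u$ put
\[
b(\theta)=-\eta M'(\theta)=\eta a(\sin\theta-2u\cos2\theta)=\sum_kb_ke^{ik\theta}.
\]

\emph{Step 1: a net drift.}
Let $\mathcal{K}$ be the kernel of the chain $\theta\mapsto\theta+b(\theta)+(2\eta)^{1/2}\xi$ on the circle, and let $v$ be the stationary mean of $b$.
The kernel is analytic in $(a,au)$, and at the origin $1$ is a simple isolated eigenvalue. Hence $v$ is analytic in $(a,au)$ near the origin. The reflection $\theta\mapsto-\theta$ shows that $v$ is odd in $u$.

Let $\phi_k$ be the stationary mean of $e^{ik\theta}$. For $k\ne0$ put $g_k=1/(e^{\eta k^2}-1)$. Stationarity gives
\[
\phi_k=g_k\,\E\{e^{ik\theta}(e^{ikb(\theta)}-1)\}.
\]
Iterating this identity twice,
\[
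\phi_k=ikg_kb_{-k}+g_k\sum_{j+l=-k}b_jb_l\,(klg_l-k^2/2)+O(a^3),
\]
where $j,l\in\{\pm1,\pm2\}$. Substitute this in $v=\sum_kb_k\phi_k$. The quadratic terms cancel in pairs. The cubic terms come from the permutations of $\pm(1,1,-2)$, and they add up to
\[
2\Re(b_1^2b_{-2})\,(g_1^2-4g_1g_2-g_1-2g_2)=\frac{\eta^3a^3u}{2}\cdot\frac{-1}{2\cosh\eta}.
\]
By oddness in $u$, we conclude that $v=-\eta^3a^3u/(4\cosh\eta)+O(a^4|u|)$. Fix $a$ so small that $v/u\le-c<0$ for all $0<|u|\le1$.

\emph{Step 2: accumulation.}
The kernel $\mathcal{K}$ has a smooth density that is bounded below, uniformly in $|u|\le1$. Hence the equation $\psi-\mathcal{K}\psi=b-v$ has a periodic solution with $\psi$ and $\psi'$ uniformly bounded.
Let $H(\theta)=\theta+\psi(\theta)$. Since $U'(\theta)=n^{-8}\theta$, the Euler chain satisfies
\[
\E\{H(\theta_{k+1})\mid\theta_k\}=H(\theta_k)+v+O(n^{-8}|\theta_k|),\qquad\Var\{H(\theta_{k+1})\mid\theta_k\}\le C .
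\]
For large $n$ we also have $\E|\theta_k|\le n^4+Ck$. Summing over $k<n^6$ gives $\E|\theta_{n^6}-n^6v|\le Cn^4$.

For $u=\pm1/n$ we have $|n^6v|\ge cn^5$, with opposite signs. Thus $\Pr(\theta_{n^6}>0)$ tends to $0$ under one law and to $1$ under the other. The total variation distance between the two $n$-fold product laws tends to zero, so the two-point bound completes the proof.
\end{proof}

\section{Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Put $\alpha=q(1-\varepsilon)-1\in(0,q-1)$ and $\mathcal{B}(u,\rho)=|u|^q\rho^{-\alpha}$, so that $\norm{u}_t^q=\pi\mathcal{B}(u,\rho_t)$.
The function $\mathcal{B}$ is convex on $\mathbb{C}\times(0,\infty)$, being a power at least one of the convex function $|u|^{\alpha+1}\rho^{-\alpha}$. Write $\delta=(\varepsilon/q)^{1/2}/8$.

\emph{Discrete time.}
It suffices to take $\tau=1$. Let $u_+,u_-$ be the values of $u$ at $\theta,\theta'$, and let $\rho_+,\rho_-$ be those of $\rho_s$. Write $u_\pm=x\pm y$ and $\bar\rho=(\rho_++\rho_-)/2$. Then
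\[
(I-A^w)u=\E_V\{x+(1-w)y\mid\theta\},\qquad\rho_{s+1}=\E_V(\bar\rho\mid\theta).
\]
Exchanging $\theta$ and $\theta'$ preserves $x$, $w$ and $\bar\rho$, and changes the sign of $y$. By Jensen's inequality, it is therefore enough to prove that, for $|\zeta|\le\delta$,
\begin{equation}\label{eq:twopoint}
\tfrac12\sum_\pm\mathcal{B}(x\pm\zeta y,\bar\rho)\le\tfrac12\sum_\pm\mathcal{B}(u_\pm,\rho_\pm).
\end{equation}
By homogeneity we may take $\rho_\pm=1\pm r$ with $|r|<1$.
By \eqref{eq:bonami}, the left side of \eqref{eq:twopoint} is at most $(|x|^2+\varepsilon|y|^2/3)^{q/2}$.
By Jensen's inequality with the weights $\rho_\pm/2$, the right side is at least $I^{q/2}$, where
\[
I=\tfrac12\sum_\pm|x\pm y|^2(1\pm r)^{-p},\qquad p=1-2\varepsilon\in[\tfrac12,1).
\]
As a quadratic form in $(x,y)$, $I$ has the inverse matrix
\[
\begin{pmatrix}s_+&s_-\\s_-&s_+\end{pmatrix},\qquad s_\pm=\tfrac12\{(1+r)^p\pm(1-r)^p\}.
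\]
In the binomial series of $(1+r)^p$, the coefficients of positive even order are negative and those of odd order are positive. Hence
\[
1-s_+\ge p(1-p)r^2/2\ge\varepsilon r^2/2,\qquad|s_-|\le2^{p-1}|r|\le|r| .
\]
It follows that $(1-s_+)(3/\varepsilon-s_+)\ge r^2\ge s_-^2$. The inverse matrix is thus at most $\operatorname{diag}(1,3/\varepsilon)$, which means that $I\ge|x|^2+\varepsilon|y|^2/3$. This proves \eqref{eq:twopoint}.

\emph{Continuous time.}
We may take $s=0$. Let $u_t=e^{-tA^w}u$ and $v=u_t\rho_t^{\varepsilon-1}$. We first compute formally and then justify the computation.
Where $u_t\ne0$, define real vectors $\mathbf{x}_1,\mathbf{x}_2,\mathbf{y}$ by $\nabla v/v=\mathbf{x}_1+i\mathbf{x}_2$ and $\nabla\rho_t/\rho_t=\mathbf{y}$.
The logarithmic gradients of $u_t$, of $|u_t|^{q-2}\bar u_t\rho_t^{-\alpha}$ and of $\mathcal{B}/\rho_t=|v|^q$ are, respectively,
\[
\mathbf{a}=\mathbf{x}_1+i\mathbf{x}_2+(1-\varepsilon)\mathbf{y},\qquad
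\mathbf{b}=(q-1)\mathbf{x}_1-i\mathbf{x}_2+\varepsilon\mathbf{y},\qquad q\mathbf{x}_1 .
\]
The weak equations for $u_t$ and $\rho_t$ therefore give, with the bilinear dot product,
\begin{equation}\label{eq:dissip}
\frac{\mathrm{d}}{\mathrm{d}t}\pi\mathcal{B}(u_t,\rho_t)=-q\,\pi\big[\mathcal{B}(u_t,\rho_t)\{\Re(w\,\mathbf{a}\cdot\mathbf{b})-\alpha\,\mathbf{x}_1\cdot\mathbf{y}\}\big].
\end{equation}
Put $N=(q-1)|\mathbf{x}_1|^2+|\mathbf{x}_2|^2+\varepsilon|\mathbf{y}|^2$. Expanding the product,
\[
\Re(\mathbf{a}\cdot\mathbf{b})-\alpha\,\mathbf{x}_1\cdot\mathbf{y}=N-\varepsilon^2|\mathbf{y}|^2+2\varepsilon\,\mathbf{x}_1\cdot\mathbf{y}\ge(1-\varepsilon-\varepsilon^{1/2})N\ge N/4 .
\]
Also $|\mathbf{a}|^2\le2N/\varepsilon$ and $|\mathbf{b}|^2\le2qN$, so that $|(w-1)\,\mathbf{a}\cdot\mathbf{b}|\le2\delta(q/\varepsilon)^{1/2}N=N/4$.
The expression in braces in \eqref{eq:dissip} is thus nonnegative. The same conclusion holds with $q$ replaced by $2$.

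We now justify the integrations by parts.
First replace $\rho_t$ by $\eta^{-1}\int_t^{t+\eta}\rho_s\dd s$. This is again a solution with the same upper and lower bounds, and for it $A_V\rho_t$ is uniformly bounded. We let $\eta\downarrow0$ at the end.
Testing $A_V\rho_t$ against $\rho_t\psi^2$, for bounded real $\psi\in H^1$, and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:hardy}
\pi(\psi^2|\nabla\rho_t|^2)\le C'\,\pi(\psi^2+|\nabla\psi|^2),
\end{equation}
where $C'$ depends on $\eta$ and $\rho_0$. By truncation, \eqref{eq:hardy} extends to all $\psi\in H^1$. Since $u_t\in H^1$ for $t>0$, it follows that $|u_t||\nabla\rho_t|\in L^2(\pi)$ and $v\in H^1$.

Next replace $\mathcal{B}=\rho|v|^q$ by $\mathcal{B}_R=\rho\,k_R(|v|)$, where
\[
k_R(x)=x^q\quad(x\le R),\qquad k_R(x)=(q/2)R^{q-2}x^2-(q/2-1)R^q\quad(x>R).
\]
The function $k_R$ has a Lipschitz derivative. So $t\mapsto\pi\mathcal{B}_R(u_t,\rho_t)$ is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$.
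The test function $\partial_u\mathcal{B}_R$ belongs to $H^1$, by \eqref{eq:hardy}.
The test function $\partial_\rho\mathcal{B}_R$ is a locally Lipschitz function of $|v|$. It is integrable, and its gradient is bounded by a multiple of $|v||\nabla v|$. As $|v||\nabla v||\nabla\rho_t|$ is integrable and $A_V\rho_t$ is bounded, it too is admissible, by truncation and dominated convergence.

On $\{0<|v|\le R\}$ the resulting integrand is that of \eqref{eq:dissip}. On $\{|v|>R\}$ it is a positive multiple of the integrand for the exponent $2$. On $\{v=0\}$ it vanishes almost everywhere.
Hence $\pi\mathcal{B}_R(u_t,\rho_t)$ is nonincreasing. Let $\eta\downarrow0$ by dominated convergence, and then $R\uparrow\infty$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
By Cauchy's estimate, the operator norm of $X_{j,t}$ on $L^2(\pi)$ is at most $\{(1+r)\norm{g}_\infty/r\}^j$. The series therefore converges uniformly in $t$, and it suffices to compare transforms.

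\emph{Continuous time.}
The function $C_j(t)=t^jE_{j,t}(1)/j!$ is the $(j+1)$-fold convolution of the semigroup, with factors $g$ in between. Its Laplace transform is $R(gR)^j$, where $R=(\lambda+A)^{-1}$.
Since $C_j(\zeta t)=t^j\zeta^jE_{j,t}(\zeta)/j!$, we have $X_{j,t}=C_j^{(j)}(t)$. The same identity shows that $C_j^{(i)}(t)\to0$ as $t\downarrow0$ for $i<j$.
Thus $X_{j,t}$ has the Laplace transform $\lambda^jR(gR)^j$. Since $\lambda R$ is a contraction,
\[
\sum_{j\ge0}(-\lambda)^jR(gR)^j=(\lambda+\lambda g+A)^{-1}=(\lambda+a^{-1}A)^{-1}a^{-1}.
\]
This is the Laplace transform of $\sS_t(a^{-1}A)a^{-1}$.

\emph{Discrete time.}
Fix $j$ and let $H_k=\sum_{k_0+\dots+k_j=k}A^{k_0}gA^{k_1}\cdots gA^{k_j}$. For small $x$,
\[
\sum_\tau x^\tau\sS_\tau(\zeta A)=(1-x+x\zeta A)^{-1}=\sum_k(-x\zeta)^k(1-x)^{-k-1}A^k .
\]
Multiply $j+1$ such series, with factors $g$ in between, and extract the coefficient of $x^t$. This gives
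\[
\binom{t+j}{j}E_{j,t}(\zeta)=\sum_k\binom{t+j}{k+j}(-\zeta)^kH_k,\qquad\text{and hence}\qquad X_{j,t}=\sum_k\binom tk(-1)^kH_k .
\]
With $R=(1-x+xA)^{-1}$, it follows that
\[
\sum_tx^tX_{j,t}=\sum_k(-x)^k(1-x)^{-k-1}H_k=(1-x)^jR(gR)^j .
\]
The alternating sum over $j$ equals $\{(1-x)a+xA\}^{-1}$, which is $\sum_tx^t\sS_t(a^{-1}A)a^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deriv}]
We have $F_t(V+h)=F_t(V)\Lambda_t(h)^{1/2}$, and multiplication by $F_t(V)$ is an isometry from $L^2(\mu_t^V)$ to $\cH$.
By Theorem~\ref{thm:analytic} with $q=8$ and Cauchy's estimate, $\Lambda_t$ is smooth near $0$ as a map into $L^8(\mu_t^V)$, and $\D^k\Lambda_t(0)$ has norm at most $Cb^{k/2}$ for $k\le3$.

For real $h$ near $0$, the values of $\Lambda_t(h)$ lie in a fixed compact subset of $(0,\infty)$. There the square root agrees with a smooth compactly supported function. Composition with such a function is a $C^3$ map from $L^8$ to $L^2$.
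Since $\Lambda_t(0)=1$, the chain rule expresses $\D^k(\Lambda_t^{1/2})(0)$ as a universal combination of products of at most three derivatives of $\Lambda_t$, of total order $k$. H\"older's inequality gives the stated bound.

Next we show that $F_t(V_j)\to F_t(V)$ whenever $V_j\to V$ boundedly and $\nu$-almost everywhere.
For $t=\infty$, and in discrete time, this follows from dominated convergence.
In continuous time let $a_j=e^{-V_j}$ and $a=e^{-V}$. For $\lambda>0$ and $\phi\in\cH$, put $u_j=(\lambda+A_{V_j})^{-1}\phi$ and $u=(\lambda+A_V)^{-1}\phi$. Subtracting the weak equations and testing with $u_j-u$ gives
\[
\norm{u_j-u}\le C'\big\lVert\,|a_j-a|\,(|\phi|+|u|+|\nabla u|)\big\rVert\to0,
\]
with $C'$ independent of $j$. The semigroups are uniformly bounded on $\cH$, so they converge strongly by the Trotter--Kato theorem. The convergence of $F_t(V_j)$ follows.

By the derivative bounds, $\D F_t$ and $\D^2F_t$ are limits of difference quotients, uniformly on bounded sets. They are therefore continuous under the same mode of convergence, in all their arguments. In particular, the random elements considered in this paper are measurable.

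Finally, let $\bar\xi_N$ be the average of $N$ independent copies of $\xi$. By Fubini's theorem, almost surely $\bar\xi_N\to0$ boundedly and $\nu$-almost everywhere. Hence $\D F_t(V)[\bar\xi_N]\to0$. By the law of large numbers in $\cH$, the same sequence converges to $\E\,\D F_t(V)[\xi]$. The argument for $\D^2F_t$ is identical.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $S_k=\sum_{i\le k}\xi_i$. All potentials below are bounded by $2\beta$, so Lemma~\ref{lem:deriv} applies with $b=4\beta$.
Let $(J,\lambda)$ stand for either $(F_t,1)$ or $(\D F_t(\cdot)[h],K)$. Then $\norm{\D J[\xi_i]}\le C\lambda K/n$ and $\norm{\D^2J[\xi_i,\xi_i]}\le C\lambda K^2/n^2$. By Taylor's formula, for $k\le n$,
\begin{equation}\label{eq:telescope}
J(V+S_k)-J(V)=\sum_{i\le k}\D J(V+S_{i-1})[\xi_i]+O(\lambda K^2/n).
\end{equation}
The sum is a martingale by Lemma~\ref{lem:deriv}. Lemma~\ref{lem:mart} and $K^2\le n$ give
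\[
\norm{J(V+S_k)-J(V)}_{(r)}\le C\lambda K(r/n)^{1/2}.
\]
The second choice of $J$ proves \eqref{eq:lin1}, and it does so for every partial sum $S_k$.

By \eqref{eq:telescope} with $J=F_t$, the expression in \eqref{eq:lin2} equals $\sum_id_i+O(K^2/n)$, where
\[
d_i=\{\D F_t(V+S_{i-1})-\D F_t(V)\}[\xi_i]
\]
are martingale differences. Condition on $\xi_i$, which is independent of $S_{i-1}$, and apply \eqref{eq:lin1} with $h=n\xi_i$. This gives $\norm{d_i}_{(r)}\le CK^2r^{1/2}n^{-3/2}$. Lemma~\ref{lem:mart} now yields \eqref{eq:lin2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Let $V\in\cV$ and $b=6\beta$, and write $\mu_t=\mu_t^V$. Recall that $\norm{F_t(V)-F_s(V)}^2\le\norm{\mu_t-\mu_s}_1$.
Comparing densities gives $e^{-2b}\cE_0\le\cE_V\le e^{2b}\cE_0$ for both kinds of algorithm. In discrete time the spectrum of $A_V$ lies in $[0,1]$.

\emph{Small times.} By the spectral theorem,
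\[
\norm{\mu_t-\nu}_1^2\le\pi(\rho_t-\rho_0)^2\le t\,\cE_V(\rho_0)\le te^{4b}\cE_0(V).
\]
Hence $\norm{\mu_t-\nu}_1\le x^2/2$ for $t\le t_0=x^4e^{-4b}/(36\beta^2L^2)$.

\emph{Large times.} The operator $A_V$ has a spectral gap of at least $e^{-3b}\gamma$, so $\norm{\mu_t-\pi}_1\le\exp(b-te^{-3b}\gamma)$. This is at most $x^2/2$ for $t\ge t_1=e^{3b}\{b+\log(2/x^2)\}/\gamma$.

\emph{Intermediate times.} Apply Lemma~\ref{lem:contract} with $q=2$, $\varepsilon=1/(4b)$ and the constant weight $w=\zeta$. By \eqref{eq:equiv}, $\pi|\sS_t(\zeta A_V)\rho_0|\le e^{1/2}$ for $|\zeta-1|\le cb^{-1/2}$.
The derivative of $\sS_t(\zeta A_V)\rho_0$ at $\zeta=1$ is $t\,\partial_t\rho_t$ in continuous time and $t(\rho_t-\rho_{t-1})$ in discrete time. Cauchy's estimate therefore gives
\[
\norm{\mu_t-\mu_s}_1\le Cb^{1/2}\log(t/s),\qquad0<s<t<\infty .
\]

Now cut $[t_0,t_1]$, if it is nonempty, into intervals of logarithmic length $cx^2b^{-1/2}$, and add the two outer intervals. Since $\log(t_1/t_0)\le C\{\beta+\log(1/x)+\log(e+\kappa)\}$, the number of intervals is as claimed, and the first bound holds.

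For the second bound, let $\psi(y)=F_t(V+yh)-F_s(V+yh)$ for $y\in[0,1]$. Then $\norm{\psi}\le x$ because $\cV$ is convex, and $\norm{\psi''}\le CK^2$ by Lemma~\ref{lem:deriv}. Hence $\norm{\psi'(0)}\le2x/y+CK^2y$ for every $y\in(0,1]$. Take $y=x^{1/2}/K$.
\end{proof}

\end{document}
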